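\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\def\ch{{\rm ch}}

\title{Proper conflict-free coloring from lists of size $d+d^{o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper coloring of a graph is \emph{conflict-free} if every non-isolated vertex sees some color exactly once on its neighbors. Kashima, \v{S}krekovski and Xu conjectured that such a coloring can be chosen whenever each vertex $v$ has a list of $d(v)+O(1)$ colors. We prove that lists of size $d(v)+\sigma(d(v))$ suffice in every graph, where $\sigma(d)\le\exp((\log d)^{o(1)})$ and the sixth iterate of $\sigma$ is eventually below $\log_2 d$. The function $\sigma$ is unbounded, so the conjecture itself remains open. We also show that the largest closed-neighborhood conflict-free choice number of a graph with maximum degree $\Delta$ is $\Theta(\log^2\Delta)$.
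\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Suppose that every station of a radio network transmits on one frequency. A station can decode a message only if some frequency is used by exactly one of the stations it hears. Requirements of this kind led Even, Lotker, Ron and Smorodinsky \cite{ELRS} to conflict-free coloring. It is natural to ask in addition that adjacent stations use different frequencies, and that each station chooses from its own list. We ask how long that list has to be if its length may depend only on the number of neighbors of the station.

All graphs are finite and simple. For a vertex $v$ of a graph $G$, we write $N(v)$ for its set of neighbors, $N[v]:=N(v)\cup\{v\}$ and $d(v):=|N(v)|$. The maximum degree of $G$ is $\Delta(G)$. Logarithms without a subscript are natural.

A proper coloring of $G$ is \emph{conflict-free} if, for every non-isolated vertex $v$, some color appears exactly once on $N(v)$. This notion is due to Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a and Sot\'ak \cite{FLRS}. Given a list $L(v)$ for each vertex $v$, an \emph{$L$-coloring} gives each $v$ a color from $L(v)$. We write $\chi_{\rm pcf}(G)$ for the least number of colors in a proper conflict-free coloring, and $\ch_{\rm pcf}(G)$ for the least $k$ such that one can be chosen from any lists of size $k$.

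Caro, Petru\v{s}evski and \v{S}krekovski \cite{CPS} proposed the following.

\begin{conjecture}\label{conj:CPS}
Every connected graph $G$ with maximum degree $\Delta\ge3$ satisfies $\chi_{\rm pcf}(G)\le\Delta+1$.
\end{conjecture}

Liu and Reed \cite{LR} proved $\chi_{\rm pcf}(G)\le(1+o(1))\Delta$, and Chuet, Dai, Ouyang and Pirot \cite{CDOP} improved this to $\Delta+O(\log\Delta)$. For lists, Cranston and Liu \cite{CL} proved $\ch_{\rm pcf}(G)\le\lceil1.6550826\Delta+\sqrt{\Delta}\rceil$ when $\Delta\ge10^8$. In all these results, a vertex of small degree has as many colors as a vertex of degree $\Delta$. Kashima, \v{S}krekovski and Xu \cite{KSX1} conjectured that this is unnecessary.

\begin{conjecture}\label{conj:KSX}
There is a constant $k$ such that every graph has a proper conflict-free $L$-coloring whenever $|L(v)|\ge d(v)+k$ for all $v$.
\end{conjecture}

They showed that $k=3$ works for graphs of maximum degree at most $4$, and that $k=2$ works for $1$-subdivisions \cite{KSX1}. Xu \cite{X} proved that $k=2$ works for connected graphs other than $C_5$ with maximum average degree less than $8/3$. For general graphs, a greedy argument shows that lists of size $2d(v)+1$ suffice, and so do lists of size $d(v)+t+1$ if the graph is $t$-degenerate (see \cite{KSX2}). We know of no published bound of the form $(2-\varepsilon)d(v)+O(1)$ that holds for all graphs.

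Our main result, Theorem \ref{thm:main}, gives the leading constant $1$ with a very small additive term. Here $\sigma^{(6)}$ denotes the sixth iterate of $\sigma$.

\begin{theorem}\label{thm:main}
There is a nondecreasing function $\sigma$ on the nonnegative integers such that
$$\sigma(d)\le\exp\big((\log d)^{o(1)}\big)\qquad\text{and}\qquad\sigma^{(6)}(d)\le\log_2d\quad\text{for all large }d,$$
with the following property. Every graph has a proper conflict-free $L$-coloring whenever
$$|L(v)|\ge d(v)+\sigma(d(v))\quad\text{for all }v.$$
\end{theorem}

Theorem \ref{thm:main} falls short of Conjecture \ref{conj:KSX}, because $\sigma$ tends to infinity. However, as in the conjecture, it makes no assumption on the graph, and the size of a list depends neither on $\Delta(G)$ nor on the degrees of nearby vertices. One consequence is Corollary \ref{cor:Delta}, which states that $\ch_{\rm pcf}(G)\le\Delta+\Delta^{o(1)}$.

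The method also gives Theorem \ref{thm:closed}: from any lists of size $O(\log^2\Delta)$, one can color all vertices so that every closed neighborhood contains some color exactly once. This is best possible up to a constant factor. Gupta and Mathew \cite{GM} proved the same bound when vertices may be left uncolored. For colorings of all $n$ vertices, their results give $O(\log^2\Delta+\log n)$.

The main difficulty is that adjacent vertices may have unrelated degrees. A bad event at a vertex of small degree is then not rare compared with the number of events it depends on. In Section \ref{sec:veto} we prove a deterministic form of the Lov\'asz Local Lemma in which bad events are prevented by vetoing a few colors at each vertex. Several applications of it can run at the same time, and their costs add up. This lets us treat each range of degrees separately in Section \ref{sec:proof}.

\section{A local lemma with vetoes}\label{sec:veto}

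We begin with the independence polynomial, whose role in the Local Lemma was found by Shearer \cite{S}. Let $F$ be a graph on a finite set $I$, and let $q\in[0,\infty)^I$. For $J\subseteq I$, put
$$Z_J(q):=\sum_{X\subseteq J\text{ independent}}(-1)^{|X|}\prod_{i\in X}q_i.$$
For $j\in J$ we have
\begin{equation}\label{eq:rec}
Z_J(q)=Z_{J\setminus\{j\}}(q)-q_jZ_{J\setminus N_F[j]}(q).
\end{equation}
Call $q$ \emph{safe} if $Z_J(q)>0$ for all $J\subseteq I$. A safe vector has $q_i<1$ for all $i$. By \eqref{eq:rec}, it also satisfies $Z_I(q)\le Z_J(q)$ for all $J$. The next lemma collects standard facts; see Scott and Sokal \cite{SS}.

\begin{lemma}\label{lem:shearer}
\begin{itemize}
\item[(a)] If $\sum_{j\in N_F[i]}q_j\le1/4$ for all $i\in I$, then $q$ is safe.
\item[(b)] Let $q$ be safe and let $K$ be a clique of $F$. On the nonnegative vectors $q'$ that agree with $q$ outside $K$, the function $Z_I$ is affine and nonincreasing in each coordinate. Such a vector $q'$ is safe whenever $Z_I(q')>0$.
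\end{itemize}
\end{lemma}

\begin{proof}
For (a), we show by induction on $|J|$ that $Z_J\ge(1-2q_j)Z_{J\setminus\{j\}}>0$ for all $j\in J$. Deleting the neighbors of $j$ one at a time, the induction hypothesis gives
$$Z_{J\setminus\{j\}}\ge Z_{J\setminus N_F[j]}\prod_{i\in J\cap N_F(j)}(1-2q_i)\ge\tfrac12Z_{J\setminus N_F[j]}.$$
Now apply \eqref{eq:rec}.

For (b), an independent set meets $K$ at most once, so
$$Z_I(q')=Z_{I\setminus K}(q)-\sum_{i\in K}q'_iZ_{I\setminus N_F[i]}(q).$$
This proves the first statement. If $Z_I(q')>0$, then $Z_I$ is positive on the whole segment from $q$ to $q'$. Suppose that $q^*$ is the first unsafe point of this segment, say with $Z_J(q^*)\le0$. All earlier points satisfy $Z_I\le Z_J$, so $Z_I(q^*)\le0$ by continuity. This is a contradiction.
\end{proof}

Let $V$ be a finite set and let $h:V\to(0,1)$. A \emph{counter} is a triple $(S,R,t)$, where $R,t$ are positive integers and $S$ is a nonempty subset of $V$ on which $h$ takes a constant value $h(S)$. An \emph{alarm} $A$ is a nonempty collection of counters whose sets are pairwise disjoint. Different alarms have separate copies of their counters. The \emph{support} of $A$ is the union of its sets, and its \emph{weight} is
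$$p(A):=\prod_{(S,R,t)\in A}\binom Rt h(S)^t.$$

Given a finite family of alarms, an adversary makes a sequence of \emph{offers} to a referee. Each offer names an element $v\in V$ and \emph{flags} some counters whose sets contain $v$. A counter $(S,R,t)$ may be flagged at most $R$ times in total. The referee may \emph{veto} the offer. If there is no veto, the adversary declares the offer either \emph{accepted} or \emph{withdrawn}. After an offer naming $v$ is accepted, $v$ is never named again. An alarm \emph{rings} if each of its counters $(S,R,t)$ has been flagged in at least $t$ accepted offers.

The proof of the following lemma keeps a vector of pessimistic estimates safe while decisions are made one at a time. This idea is due to Harvey, Srivastava and Vondr\'ak \cite{HSV}, who used it to round the variables of a fixed instance of the Local Lemma. We use the fact that it still works when the steps are chosen adaptively. Pegden \cite{P} earlier applied a different version of the Local Lemma to games.

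\begin{lemma}\label{lem:veto}
Let $n\ge1$. Suppose that every support has at most $n$ elements and that, for each $v\in V$, the alarms whose supports contain $v$ have total weight at most $1/(8n)$. Then the referee can ensure that no alarm rings, while vetoing each $v$ at most $\log(8n)/h(v)$ times.
\end{lemma}

\begin{proof}
Let $I$ consist of the alarms and the elements of $V$, where $v\in V$ has support $\{v\}$. Let $F$ join two members of $I$ if their supports meet. The referee maintains a vector $q\in[0,\infty)^I$ as follows.

Suppose that a counter $(S,R,t)$ has so far been flagged in $a$ accepted offers and $b$ vetoed offers. Its \emph{value} is $1$ if $a\ge t$, and is
$$\binom{R-a-b}{t-a}h(S)^{t-a}$$
otherwise. For an alarm $A$, let $q_A$ be the product of the values of its counters. For $v\in V$, let $q_v:=0$ if an offer naming $v$ has been accepted. Otherwise let $q_v:=(8n)^{-1}(1-h(v))^{-m}$, where $m$ is the number of times $v$ has been vetoed. A withdrawn offer does not change $q$.

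Initially, the members of $I$ whose supports contain a given element contribute at most $1/(4n)$ in total. So $q$ is safe by Lemma \ref{lem:shearer}(a).

Suppose that $q$ is safe and an offer names $v$. Let $q^+$ and $q^-$ be the vectors that would result from acceptance and from a veto. Both agree with $q$ outside the clique of indices whose supports contain $v$. With $h:=h(v)$, we claim that
\begin{equation}\label{eq:mart}
hq^++(1-h)q^-\le q
\end{equation}
in every coordinate. Equality holds at $v$. In an alarm, at most one counter is flagged by this offer, and its value can change only if $y:=t-a\ge1$. In that case $x:=R-a-b\ge1$, and
$$h\binom{x-1}{y-1}h^{y-1}+(1-h)\binom{x-1}{y}h^y\le\binom xy h^y.$$
This proves \eqref{eq:mart}.

By Lemma \ref{lem:shearer}(b), we get $hZ_I(q^+)+(1-h)Z_I(q^-)\ge Z_I(q)>0$, so at least one of $q^+$ and $q^-$ is safe. The referee vetoes exactly when $q^+$ is unsafe. Then $q$ stays safe, and all its coordinates stay below $1$. A ringing alarm $A$ would have $q_A=1$, so no alarm rings. Finally, $q_v<1$ gives $mh(v)\le-m\log(1-h(v))<\log(8n)$.
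\end{proof}

Since offers may be withdrawn, several referees can work on the same sequence of offers. We accept an offer when none of them vetoes it. If one referee vetoes and another does not, the latter regards the offer as withdrawn. Each referee keeps the guarantee of Lemma \ref{lem:veto}. A referee is consulted only about elements that lie in the support of one of its alarms.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We take the colors to be positive integers and color \emph{in rounds}. In round $y=1,2,\dots$, some uncolored vertices are offered the color $y$, one at a time and at most once each. A vertex takes the offered color unless a referee vetoes. A vertex $u$ of a set $S$ is a \emph{follower in $S$} if, when $u$ takes its color, another vertex of $S$ already has that color.

We first show how a referee can produce a unique color on a large set. The idea of looking only at the last few vertices to be colored comes from Pach and Tardos \cite{PT}. It was adapted to lists by Gupta and Mathew \cite{GM}.

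\begin{lemma}\label{lem:unique}
Let $\Gamma\ge4$ be an integer and $\ell:=\lceil\log_2\Gamma\rceil$. Consider a finite family of pairs $(S,S')$ of vertex sets with $S'\subseteq S$, $|S|\ge8\ell$ and $|S'|\le\Gamma$, in which each vertex belongs to $S'$ for at most $\Gamma$ pairs. For any coloring in rounds, there is a referee with the following properties.
\begin{itemize}
\item[(a)] Each vertex is vetoed at most $1600\ell^2$ times, and a vertex in no set $S'$ is never vetoed.
\item[(b)] For each pair $(S,S')$, if all of $S$ gets colored and at most one vertex of $S\setminus S'$ is a follower in $S$, then some color appears exactly once on $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T:=8\ell$, and let $h$ be constantly $1/(100T)$. For each pair with $S'\ne\emptyset$, create an alarm with the single counter $(S',T(T+1),T/4)$. An offer of $y$ to $v\in S'$ flags this counter if at most $T$ vertices of $S$ are uncolored and some vertex of $S$ already has color $y$.

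Consider the first moment at which exactly $T$ vertices of $S$ are uncolored, and call these vertices \emph{late}. A flagged offer is made to a late vertex. It occurs either in the round containing that moment or in a round in which a late vertex takes a color. So there are at most $T(T+1)$ flagged offers, as required.

Each alarm has weight at most
$$\left(\frac{e\cdot2T^2}{T/4}\cdot\frac1{100T}\right)^{T/4}\le4^{-2\ell}\le\Gamma^{-4}.$$
Since $\Gamma\cdot\Gamma^{-4}\le1/(8\Gamma)$, Lemma \ref{lem:veto} applies with $n=\Gamma$. Each vertex is vetoed at most $100T\log(8\Gamma)\le1600\ell^2$ times, which proves (a).

No alarm rings, so fewer than $T/4$ late vertices of $S'$ are followers in $S$. Under the assumptions of (b), there are thus at most $T/4$ late followers. Each of the other late vertices is the first vertex of $S$ to take its color, and that color can be repeated on $S$ only by a late follower. Hence at least $3T/4-T/4>0$ colors appear exactly once on $S$.
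\end{proof}

Next we define $\sigma$. Put $D_{-1}=D_0:=0$, and
$$D_j:=2^{40\cdot5^{j-1}}\quad(1\le j\le5),\qquad D_j:=2^{D_{j-5}}\quad(j\ge6).$$
By induction, $D_{j+1}\ge D_j^5$ for all $j\ge1$. For $j\ge0$, let
$$\ell_j:=\log_2D_{j+2},\qquad s_j:=D_{j-1}^4+7000\,\ell_{j+2}^2,$$
and let $\sigma(d):=s_j$ when $D_j\le d<D_{j+1}$.

\begin{lemma}\label{lem:sigma}
We have $s_j\le D_{j+1}$ for all $j\ge0$. The function $\sigma$ is nondecreasing and satisfies the two growth bounds in Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
Monotonicity is clear. We have $s_0=7000\cdot5000^2<D_1$ and $s_1=7000\cdot25000^2<D_2$. For $j\ge2$ we have $\ell_{j+2}=D_{j-1}$, so $s_j\le2D_{j-1}^4<D_j$.

Now let $D_j\le d<D_{j+1}$ with $j\ge12$. Applying the last inequality six times gives $\sigma^{(6)}(d)<D_{j-5}=\log_2D_j\le\log_2d$. Moreover,
$$\log_2\log_2\sigma(d)\le3+D_{j-11}\qquad\text{and}\qquad\log_2\log_2d\ge D_{j-10}\ge D_{j-11}^5.$$
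So $\log\log\sigma(d)=o(\log\log d)$, which is the other bound.
\end{proof}

We are now ready to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The \emph{class} $c(v)$ of a vertex $v$ is the integer $j\ge0$ with $D_j\le d(v)<D_{j+1}$. We may assume that $|L(v)|=d(v)+s_{c(v)}$ for all $v$. A vertex of class $j$ is \emph{major} if it has at least $8\ell_j$ neighbors of class at least $j-1$, and \emph{minor} otherwise. Put
$$\kappa(v):=\begin{cases}c(v)&\text{if $v$ is major},\\ c(v)-\frac32&\text{if $v$ is minor},\end{cases}$$
and fix an ordering of the vertices in which $\kappa$ is nonincreasing.

A neighbor $v$ of $z$ is a \emph{guard} of $z$ if $z$ is minor or $\kappa(v)\le c(z)-3$. Thus the guards of $z$ come after all its other neighbors in the ordering. For a major vertex $z$, let $S(z)$ be the set of neighbors that are not guards of $z$. Every member of $S(z)$ has class at least $c(z)-2$. Also, $S(z)$ contains all neighbors of class at least $c(z)-1$, so $|S(z)|\ge8\ell_{c(z)}$.

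\medskip\noindent\emph{The procedure.}
A vertex $z$ is \emph{settled} once some completed round has colored exactly one of its neighbors. In round $y$, we go through the uncolored vertices $v$ with $y\in L(v)$ in the fixed order, and do the following.
\begin{itemize}
\item[(1)] If a neighbor $z$ of $v$ has color $y$, skip $v$. We say that $z$ \emph{blocks} $v$.
\item[(2)] Otherwise, if $v$ is a guard of an unsettled vertex $z$ and exactly one neighbor of $z$ has color $y$, skip $v$. We say that $z$ \emph{holds} $v$.
\item[(3)] Otherwise, offer $y$ to $v$.
\end{itemize}
Rule (1) keeps the coloring proper. Rule (2) is a form of the usual greedy rule for conflict-free coloring \cite{CSS,PT}, and it has the following effect.
\begin{itemize}
\item[($*$)] Suppose that, at some moment of round $y$, exactly one neighbor of $z$ has color $y$ and all neighbors of $z$ still to be considered in this round are guards of $z$. Then $z$ is settled by the end of the round.
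\end{itemize}
In particular, each vertex $z$ holds vertices in at most one round. It also blocks vertices in at most one round, and it can block only vertices that come after it in the ordering.

\medskip\noindent\emph{Referees for nearby classes.}
For a major vertex $z$, let $S'(z):=\{v\in S(z):c(v)\le c(z)+1\}$. For each $i\ge0$, apply Lemma \ref{lem:unique} with $\Gamma=D_{i+2}$ to the pairs $(S(z),S'(z))$, where $z$ is major of class $i$. Its hypotheses hold because $z$ and all members of $S'(z)$ have degree less than $D_{i+2}$. Call the resulting referee $\mathcal R_i$.

A vertex of class $j$ can be vetoed by $\mathcal R_i$ only if $j-1\le i\le j+2$. So these referees together veto it at most $6400\,\ell_{j+2}^2$ times.

\medskip\noindent\emph{A referee for distant classes.}
For a major vertex $w$, let $U(w)$ be its set of neighbors of class at least $c(w)+2$. For any vertex $u$, let $M(u)$ be the number of major vertices $w$ with $u\in U(w)$. If $c(u)=j\ge2$, put
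$$h(u):=\frac3{M(u)+D_{j-1}^4}.$$
For each major vertex $w$, let $r(w):=|L(w)|+d(w)$. For each such $w$ and each pair of distinct vertices $u,u'\in U(w)$, create an alarm with the two counters $(\{u\},r(w),1)$ and $(\{u'\},r(w),1)$. An offer of $y$ to one of these two vertices flags its counter if $y\in L(w)$ or some neighbor of $w$ already has color $y$. This can happen in at most $r(w)$ rounds, so the flags obey the rules.

Let $c(w)=i$. Then $d(w)<D_{i+1}$, and $r(w)\le3D_{i+1}$ by Lemma \ref{lem:sigma}. Also, $h(u')\le3/D_{i+1}^4$ for all $u'\in U(w)$. So for fixed $u\in U(w)$, the alarms created for $w$ that involve $u$ have total weight at most
$$d(w)\,r(w)^2\,h(u)\cdot\frac3{D_{i+1}^4}\le\frac{27h(u)}{D_1}.$$
Summing over the $M(u)$ choices of $w$ gives at most $81/D_1<1/16$. Hence Lemma \ref{lem:veto} applies with $n=2$, and gives a referee $\mathcal R$. Since $\log16<3$, this referee vetoes a vertex $u$ of class $j$ at most $M(u)+D_{j-1}^4$ times. It never vetoes a vertex of class $0$ or $1$. As no alarm rings, we have the following.
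\begin{itemize}
\item[($**$)] For each major vertex $w$, at most one vertex of $U(w)$ takes a color that lies in $L(w)$ or is already present on $N(w)$.
\end{itemize}

We run the procedure with $\mathcal R$ and all the referees $\mathcal R_i$ at once.

\medskip\noindent\emph{Every vertex gets colored.}
Let $c(v)=j$. We count the rounds in which $v$ is considered but does not take a color. Define the \emph{cost} of a neighbor $z$ as the number of rounds in which it blocks $v$ plus the number in which it holds $v$. Every cost is at most $2$.

First let $c(z)\le j-2$. Then $\kappa(z)<\kappa(v)$, so $z$ never blocks $v$ and costs at most $1$. If $z$ is major, then $v$ is not a guard of $z$, so $z$ costs $0$. There are exactly $M(v)$ such major neighbors.

Now consider the neighbors of class at least $j-1$. If $v$ is minor, there are fewer than $8\ell_j$ of them. If $v$ is major, then $\kappa(v)=j$ and there are three cases.
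\begin{itemize}
\item If $c(z)\le j+1$ and $z$ is major, then $v$ is not a guard of $z$. So $z$ costs at most $1$.
\item If $c(z)\le j+1$ and $z$ is minor, then $\kappa(z)<j$ and $z$ never blocks $v$. So $z$ costs at most $1$.
\item If $c(z)\ge j+2$, then $z\in U(v)$. By ($**$), at most one such $z$ blocks $v$, and each of the others costs at most $1$.
\end{itemize}
Whether $v$ is minor or major, the total cost is therefore at most $d(v)-M(v)+8\ell_j$. Adding the vetoes, the number of rounds that $v$ loses is at most
$$\big(d(v)-M(v)+8\ell_j\big)+\big(M(v)+D_{j-1}^4\big)+6400\,\ell_{j+2}^2<d(v)+s_j=|L(v)|.$$
Thus $v$ takes a color from its list.

\medskip\noindent\emph{The coloring is conflict-free.}
Each color is used in only one round, so it suffices to show that every non-isolated vertex $z$ becomes settled. If $z$ is minor, all its neighbors are guards of $z$, and ($*$) applies as soon as the first of them is colored.

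Suppose that $z$ is major. Then $S(z)\setminus S'(z)=U(z)$, and by ($**$) at most one vertex of this set is a follower in $S(z)$. By Lemma \ref{lem:unique}(b), some color $y$ appears exactly once on $S(z)$. Consider the moment of round $y$ just after the ordering has passed the last member of $S(z)$. No guard of $z$ has yet been considered in this round, so exactly one neighbor of $z$ has color $y$. By ($*$), the vertex $z$ becomes settled. Together with Lemma \ref{lem:sigma}, this proves the theorem.
\end{proof}

\section{Consequences}\label{sec:cons}

Since $\sigma$ is nondecreasing, Theorem \ref{thm:main} gives the following bounds. The second is an asymptotic list version of Conjecture \ref{conj:CPS}.

\begin{corollary}\label{cor:Delta}
For every $\varepsilon>0$, there is a constant $C$ such that every graph $G$ without isolated vertices has a proper conflict-free $L$-coloring whenever
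$$|L(v)|\ge d(v)+\exp\big((\log d(v))^\varepsilon\big)+C\quad\text{for all }v.$$
In particular, $\ch_{\rm pcf}(G)\le\Delta+\Delta^{o(1)}$, where $\Delta=\Delta(G)$.
\end{corollary}

Let $\ch_{\rm CN}(G)$ be the least $k$ such that, from any lists of size $k$, all vertices can be colored so that each set $N[v]$ contains some color exactly once. The coloring need not be proper. When all lists are equal, Bhyravarapu, Kalyanasundaram and Mathew \cite{BKM} proved that $O(\log^2\Delta)$ colors suffice. Glebov, Szab\'o and Tardos \cite{GST} showed that some graphs need $\Omega(\log^2\Delta)$ colors. Lemma \ref{lem:unique} extends the upper bound to arbitrary lists, and so determines the order of the extremal value.

\begin{theorem}\label{thm:closed}
Let $G$ be a graph of maximum degree $\Delta\ge3$, and let $\ell:=\lceil\log_2(\Delta+1)\rceil$. Then
$$\ch_{\rm CN}(G)\le1600\ell^2+8\ell.$$
\end{theorem}

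\begin{proof}
Call a vertex $z$ \emph{large} if $|N[z]|\ge8\ell$, and \emph{small} otherwise. Take the referee given by Lemma \ref{lem:unique} for $\Gamma=\Delta+1$ and the pairs $(N[z],N[z])$ with $z$ large. In round $y$, go through the uncolored vertices whose lists contain $y$, with the large ones first. Skip a small vertex if one of its neighbors has color $y$, and in all other cases make an offer.

Each vertex is skipped fewer than $8\ell$ times and vetoed at most $1600\ell^2$ times, so it gets colored. If $z$ is large, then $N[z]$ contains a unique color by Lemma \ref{lem:unique}(b). If $z$ is small, then no neighbor takes the color of $z$. Indeed, an earlier neighbor with that color would have caused $z$ to be skipped, and every later neighbor is small and is itself skipped.
\end{proof}

Finally, we indicate what separates our proof from Conjecture \ref{conj:KSX}. The number of vetoes that we allow at a vertex grows with its degree. With lists of size $d(v)+O(1)$, a vertex that comes after all its neighbors in the ordering may have only boundedly many colors to spare. A proof of the conjecture along these lines would need a separate treatment of such vertices.

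\end{document}
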